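\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbf F}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf On the stability of normal states\\ in finite magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a normal state that is stable in a given magnetic field can become unstable in a stronger one. In the standard Ginzburg-Landau model, this amounts to asking whether the lowest eigenvalue $\lambda(B)$ of the magnetic Neumann Laplacian increases with $B$. So far this was known for large $B$, and for all $B$ only in the disc. We prove that $(B-\lambda(B))/B^2$ is non-increasing on $]0,+\infty[$ for every bounded convex planar domain. Thus $\lambda$ increases wherever $\lambda\geq B/2$. We show that it also increases wherever $\lambda<B/C_0$, with $C_0$ universal. We deduce monotonicity at all fields for convex domains that are close to a disc or have a sufficiently sharp corner. For the generalized model with equal conductivities, we obtain an explicit field above which a sample of arbitrary shape has at most one transition. For general convex domains, the range $B/C_0\leq\lambda<B/2$ remains open.
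\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The Ginzburg-Landau models and their normal states}
Let $\Omega\subset\R^2$ be the cross section of a superconducting cylinder in an axial magnetic field of intensity $H$. When the cylinder is embedded in a normal metal, Kachmar \cite{Ka} considers the energy
\begin{equation}\label{G}
\int_{\R^2}\Big\{\frac1{\widetilde m}|(\nabla-i\kappa HA)\psi|^2+\widetilde a\kappa^2|\psi|^2+\widetilde\beta\frac{\kappa^2}2|\psi|^4+(\kappa H)^2|\curl A-1|^2\Big\}dx .
\end{equation}
Here $\kappa>0$ is the Ginzburg-Landau parameter. The triple $(\widetilde m,\widetilde a,\widetilde\beta)$ equals $(1,-1,1)$ in $\Omega$ and $(m,a,0)$ outside, with $m,a>0$. The \emph{standard} model, for a cylinder in vacuum, is obtained by restricting the integral to $\Omega$.

Both models have the normal state $(0,\F)$, where $\F(x)=\frac12(-x_2,x_1)$. We call it \emph{stable} if the Hessian of the energy at $(0,\F)$ is non-negative. For (\ref{G}) this means $\mu^{(1)}(\kappa,H)\geq0$, where $\mu^{(1)}(\kappa,H)$ is the bottom of the spectrum of the form
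$$\phi\mapsto\int_{\R^2}\Big\{\frac1{\widetilde m}|(\nabla-i\kappa H\F)\phi|^2+\widetilde a\kappa^2|\phi|^2\Big\}dx .$$
For the standard model it means $\lambda(\kappa H)\geq\kappa^2$, where
\begin{equation}\label{lambda}
\lambda(B)=\lambda(B,\Omega)=\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega|(\nabla-iB\F)u|^2dx}{\int_\Omega|u|^2dx}.
\end{equation}

In \cite{Ka}, the upper critical field $H_{C_3}$ is defined as the first field at which the normal state is stable, and is computed as $\kappa\to+\infty$. It is the only transition field if stability, once gained, is never lost again. This can fail, because of the Little-Parks effect \cite{FoSu}. The property that excludes it in the standard model is the monotonicity of $B\mapsto\lambda(B)$, known as \emph{strong diamagnetism}.

Fournais and Helffer \cite{FoHe} proved strong diamagnetism for smooth domains and sufficiently large $B$. Their proof uses the asymptotics of $\lambda(B)$ and gives no information at a prescribed field. Recently, L\'ena and Sundqvist \cite{LeSu} proved it at all fields for the disc, by separation of variables. They ask whether the same is true for all smooth simply connected domains, or at least for the convex ones. Our aim is to study this question at finite fields and without any symmetry.

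\subsection{Statement of the results}
The function $\lambda$ is Lipschitz and has one-sided derivatives $\lambda'_\pm$ everywhere (see Section~\ref{Aux}). Our main result requires no regularity of the boundary and no condition on the size of the field.

\begin{thm}\label{Th1}
There is a universal constant $C_0$ such that the following holds for every bounded convex domain $\Omega\subset\R^2$.
\begin{enumerate}
\item The function $B\mapsto(B-\lambda(B))/B^2$ is non-increasing on $]0,+\infty[$. Equivalently,
\begin{equation}\label{main}
\lambda'_\pm(B)\geq\frac{2\lambda(B)}B-1,\qquad\forall B>0.
\end{equation}
\item If $\lambda(B)<B/C_0$, then $\lambda_\pm'(B)>0$.
\end{enumerate}
\end{thm}

The threshold $\lambda=B/2$ in (\ref{main}) has a physical meaning. Superconductivity nucleates at $H=\kappa$ in the bulk and at $H=\kappa/\Theta_0$ along a flat surface. Here $\Theta_0$ is the de\,Gennes constant, i.e. the bottom of the spectrum for the half-plane with $B=1$, and $0.59<\Theta_0<0.6$ (cf. \cite{Bo}). The next corollary covers the whole range $H\leq2\kappa$, which contains both fields.

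\begin{cor}\label{Cor1}
Let $\Omega$ be bounded and convex, and let $\kappa>0$ be arbitrary. If the normal state of the standard model is stable at $H_1$, and if
$$H_1<H_2\leq2\kappa\qquad\text{or}\qquad C_0\kappa<H_1<H_2,$$
then $\lambda(\kappa H_2)>\kappa^2$. In particular, the normal state is stable at $H_2$.
\end{cor}

For two families of domains, we answer the question of \cite{LeSu} completely. We write $D(x,r)$ for the open disc of center $x$ and radius $r$.

\begin{thm}\label{Th2}
There is a universal constant $\varepsilon_0>0$ with the following property. Suppose that $\Omega$ is bounded and convex, and that one of the following conditions holds:
\begin{enumerate}
\item $D(x_0,r)\subset\Omega\subset D(x_0,(1+\varepsilon_0)r)$ for some $x_0\in\R^2$ and $r>0$;
\item $\partial\Omega$ has a corner of opening less than $\varepsilon_0$.
\end{enumerate}
Then $\lambda$ is strictly increasing on $[0,+\infty[$. For every $\kappa>0$, the set of fields at which the normal state of the standard model is stable is a half-line $[H_{C_3},+\infty[$.
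\end{thm}

This applies to ellipses of small eccentricity, to regular polygons with sufficiently many sides, and to triangles with a sufficiently small angle. To our knowledge, these are the first bounded planar domains other than discs for which strong diamagnetism is known at all fields.

For smooth convex domains, Theorem~\ref{Th1} also gives a version of the result of \cite{FoHe} with a threshold that depends only on the maximal curvature.

\begin{thm}\label{Th3}
There is a universal constant $C_1$ with the following property. If $\Omega$ is bounded, convex and of class $C^2$, with curvature at most $1/R$, then $\lambda$ is strictly increasing on $[C_1R^{-2},+\infty[$. If moreover $\kappa^2R^2>C_1$, then the equation $\lambda(\kappa H)=\kappa^2$ has exactly one solution $H>0$.
\end{thm}

We turn to the generalized model with $m=1$. Its Hessian is a Schr\"odinger operator on the whole plane, and no geometric assumption is needed. For a real potential $V\in L^\infty(\R^2)$, we put
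$$E(B)=\inf{\rm Sp}\big(-(\nabla-iB\F)^2+V\big),\quad v^*=\operatorname{ess\,sup}V,\quad v=v^*-\operatorname{ess\,inf}V.$$

\begin{thm}\label{Th4}
For every real $V\in L^\infty(\R^2)$ and all $0<B_1<B_2$,
\begin{equation}\label{osc}
E(B_2)-E(B_1)\geq\int_{B_1}^{B_2}\frac{2B-v}{2B+v}\,dB .
\end{equation}
In particular, $E$ is strictly increasing on $[v/2,+\infty[$. If $V=v^*$ outside a compact set, then for almost every $B>0$,
\begin{equation}\label{plane}
E'(B)\geq\frac{B+E(B)-v^*}{3B-E(B)+v^*}.
\end{equation}
\end{thm}

No decay is assumed in (\ref{osc}), so periodic potentials and bounded random potentials are allowed.

\begin{cor}\label{Cor2}
Let $m=1$, let $a,\kappa>0$, and let $\Omega$ be any non-empty bounded open set, possibly with holes or with several components. If the normal state of (\ref{G}) is stable at a field $H_1>a\kappa$, then $\mu^{(1)}(\kappa,H)>0$ for all $H>H_1$.
\end{cor}

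\begin{rem}\label{gap}
The question of \cite{LeSu} is not settled in full. For a general convex domain, we have no proof of monotonicity where $B/C_0\leq\lambda(B)<B/2$, and our value $C_0=4\cdot10^4$ is crude. The disc itself passes through this range, which is why the first case of Theorem~\ref{Th2} uses the theorem of \cite{LeSu}. We do not treat non-convex domains in the standard model, nor $m\neq1$ in the generalized one. All our statements concern linear stability.
\end{rem}

\subsection{Comparison with earlier results}
Besides \cite{FoHe,LeSu}, monotonicity at large fields was obtained for domains with corners in \cite{BoFo}, under spectral assumptions on the corners. The book \cite{FoHeB} describes these asymptotic results and the relation between linear stability and global minimality for large $\kappa$. The work \cite{LeSu} builds on the analysis of the disc by Helffer and L\'ena \cite{HeLe}. Some geometric hypothesis is necessary in part~2 of Theorem~\ref{Th1}: in a thin annulus, $\lambda$ oscillates while $\lambda/B$ is as small as one wishes \cite{FoSu}.

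For Schr\"odinger operators in the plane, comparison theorems are known for radial non-decreasing potentials (see \cite{LRW} and the references therein). Erd\H os \cite{Er} showed that monotonicity can fail for general potentials, even in a constant field. The transition to the normal phase for (\ref{G}) was studied for large $\kappa$ in \cite{Ka,FoKa}.

Our proofs of (\ref{main}) and (\ref{plane}) do not use asymptotics. We express the derivative of the ground state energy through the energies of functions built from a ground state $u$, and we bound these by the min-max principle. The ingredients have classical precedents.
\begin{itemize}
\item Testing with $x_ku$ is the basis of universal eigenvalue inequalities and trace identities, see \cite{HaSt}.
\item Testing with derivatives of $u$ in a convex domain goes back to Payne \cite{Pa}. Magnetic Bochner and Reilly formulas appear in \cite{ELMP}.
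\item The magnetic translations that we use also connect neighboring angular momenta in the disc, as in \cite{LeSu}.
\item The gauge defined by the torsion function is used in \cite{FoHe2} to bound $\lambda$ from above.
\end{itemize}
The main new point is the identity (\ref{identity}). It combines two test functions so that every boundary term cancels, except one that has the sign of the curvature.

\subsection{Organization of the paper}
Section~\ref{Aux} collects the formulas that are common to both models. In Section~\ref{High}, we establish the identity just mentioned and prove part~1 of Theorem~\ref{Th1}. In Section~\ref{Low}, we prove a weighted gradient estimate and deduce part~2. Section~\ref{Crit} contains the proofs of Corollary~\ref{Cor1} and of Theorems~\ref{Th2} and~\ref{Th3}. Finally, Section~\ref{Plane} treats the generalized model.

\section{Auxiliary material}\label{Aux}

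\subsection{Notation and commutation relations}
Given $B>0$, we write $z=x_1+ix_2$ and
$$D=(D_1,D_2)=\nabla-iB\F,\qquad D_\pm=D_1\pm iD_2,\qquad L=-(D_1^2+D_2^2).$$
Then $\partial_k(\overline\phi\psi)=\overline{D_k\phi}\,\psi+\overline\phi\,D_k\psi$, and
\begin{equation}\label{comm}
[D_1,D_2]=-iB,\qquad D_+D_-=-L-B .
\end{equation}
To a function $u$ we associate
$$j=\im(\overline u\,Du),\qquad S=2\im(\overline{D_1u}\,D_2u).$$
A direct computation gives
\begin{equation}\label{jS}
|D_\pm u|^2=|Du|^2\mp S,\qquad\curl j=S-B|u|^2 .
\end{equation}
In particular $|S|\leq|Du|^2$, and $\|Du\|^2\geq B\|u\|^2$ if $u$ has compact support. Throughout, $\|\cdot\|$ is the $L^2$-norm.

\subsection{Variation with respect to the field}
In the rest of this section we treat two settings together. Either $U=\Omega$ is bounded and convex and $V=0$, or $U=\R^2$ and $V$ is bounded. We put
$$Q_B(u)=\int_U\big(|Du|^2+V|u|^2\big)dx$$
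and denote by $e(B)$ the bottom of the spectrum of $Q_B$. Thus $e=\lambda$ in the first setting and $e=E$ in the second.

The following lemma is a standard averaging over Gaussians.

\begin{lem}\label{Lip}
We have $|e(B')-e(B)|\leq|B'-B|$. In particular, $\lambda(B)\leq B$.
\end{lem}
\begin{proof}
Let $\beta=B'-B\neq0$, and define
$$\gamma_y(x)=\Big(\frac{|\beta|}{2\pi}\Big)^{1/2}e^{-|\beta||x-y|^2/4+i\beta\F(y)\cdot x},\qquad w(x)=\frac{|\beta|}2x+i\beta\F(x).$$
Then $(\nabla-iB'\F)(\gamma_y\phi)=\gamma_y\big(D\phi-w(x-y)\phi\big)$. For fixed $x$, the measure $|\gamma_y(x)|^2dy$ is a probability measure. With respect to it, $w(x-y)$ has mean $0$ and $|w(x-y)|^2$ has mean $|\beta|$. Hence
$$\int_{\R^2}Q_{B'}(\gamma_y\phi)\,dy=Q_B(\phi)+|\beta|\,\|\phi\|^2,\qquad\int_{\R^2}\|\gamma_y\phi\|^2dy=\|\phi\|^2 .$$
This gives $e(B')\leq e(B)+|\beta|$. We conclude by exchanging $B$ and $B'$.
\end{proof}

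Let $u$ be a normalized ground state of $Q_B$. When $U=\R^2$, we assume that $u$ and $Du$ decay exponentially in the $L^2$ sense. We define
$$\dot Q(u)=-2\int_U\F\cdot j\,dx ,$$
so that
$$Q_{B'}(u)=e(B)+(B'-B)\dot Q(u)+(B'-B)^2\|\F u\|^2.$$
Since $Q_{B'}(u)\geq e(B')$ with equality at $B'=B$, we have $e'(B)=\dot Q(u)$ whenever $e$ is differentiable at $B$.

When $U=\Omega$, analytic perturbation theory \cite[Chapter VII]{Kato} shows that the one-sided derivatives exist at every $B$, and that
\begin{equation}\label{FH}
\lambda'_+(B)=\min_u\dot Q(u),\qquad\lambda_-'(B)=\max_u\dot Q(u),
\end{equation}
where $u$ runs over the normalized ground states.

We also record that $\lambda(B)>0$ for $B>0$, because $Du=0$ forces $u=0$ by (\ref{comm}). Moreover, $\lambda(B)\to+\infty$ as $B\to+\infty$. Otherwise, by the diamagnetic inequality $|\nabla|u||\leq|Du|$, the moduli of a sequence of normalized ground states would converge in $L^2(\Omega)$. But $B\|\chi u\|^2\leq\|D(\chi u)\|^2$ for $\chi\in C_0^\infty(\Omega)$, so the limit would vanish.

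\subsection{The function $\overline zu$}
We introduce the Hermitian form
$$q(\phi,\psi)=\int_U\big(\overline{D\phi}\cdot D\psi+(V-e(B))\overline\phi\psi\big)dx,\qquad q(\phi)=q(\phi,\phi).$$
By the min-max principle, $q\geq0$ and $q(u,\cdot)=0$.

\begin{lem}\label{zu}
For every $\eta$ in the form domain,
\begin{equation}\label{cross}
q(\overline zu,\eta)=\int_U\big(\overline u\,D_+\eta-\overline{D_-u}\,\eta\big)dx .
\end{equation}
Moreover,
\begin{equation}\label{diag}
q(\overline zu)=2+2\dot Q(u).
\end{equation}
\end{lem}
\begin{proof}
By density, we may assume that $\eta$ has bounded support. Then
$$q(\overline zu,\eta)=q(\overline zu,\eta)-q(u,z\eta)=\int_U\nabla z\cdot\big(\overline u\,D\eta-\eta\,\overline{Du}\big)dx .$$
Since $\nabla z=(1,i)$, this is (\ref{cross}). For $\eta=\overline zu$, the integrand in (\ref{cross}) is $2|u|^2+2i\overline z(j_1+ij_2)$. Its real part is $2|u|^2-4\F\cdot j$, which proves (\ref{diag}).
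\end{proof}

\section{An identity for ground states}\label{High}

\subsection{Smooth domains}
In this subsection, $\Omega$ is bounded, convex and $C^\infty$. Let $\nu$ be the outward unit normal, $\tau$ a unit tangent vector, and $\kappa_{\rm r}\geq0$ the curvature, so that $\partial_\tau\nu=\kappa_{\rm r}\tau$. A normalized ground state $u$ belongs to $C^\infty(\overline\Omega)$ and satisfies
$$Lu=\lambda u\quad\text{in }\Omega,\qquad\nu\cdot Du=0\quad\text{on }\partial\Omega,$$
where $\lambda=\lambda(B)$. We set
$$K=\int_{\partial\Omega}\kappa_{\rm r}|Du|^2ds\geq0,\qquad\Sigma=\int_\Omega S\,dx .$$
We first need a magnetic form of Reilly's formula.

\begin{lem}\label{Reilly}
We have $q(D_1u)+q(D_2u)=B^2+B\Sigma-K$.
\end{lem}
\begin{proof}
Put $Y_k=D_ku$. Expanding the squares gives
$$\sum_{k,l}|D_lY_k|^2=|D_1Y_1+D_2Y_2|^2+|D_1Y_2-D_2Y_1|^2+\mathcal R,$$
where
$$\mathcal R=\re\sum_{k,l}\big(\overline{D_kY_l}\,D_lY_k-\overline{D_kY_k}\,D_lY_l\big).$$
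The two squares on the right equal $\lambda^2|u|^2$ and $B^2|u|^2$. To integrate $\mathcal R$, consider the vector field
$$\Xi_k=\re\sum_l\big(\overline{Y_l}\,D_lY_k-\overline{Y_k}\,D_lY_l\big).$$
By (\ref{comm}),
$$\operatorname{div}\Xi=\mathcal R+\re\sum_{k,l}\overline{Y_l}\,[D_k,D_l]Y_k=\mathcal R-BS .$$
On $\partial\Omega$ we have $Y=Y_\tau\tau$. Differentiating $\nu\cdot Y=0$ along the boundary gives $\nu\cdot(\tau\cdot D)Y=-\kappa_{\rm r}Y_\tau$. Therefore
$$\nu\cdot\Xi=\re\big(\overline{Y_\tau}\;\nu\cdot(\tau\cdot D)Y\big)=-\kappa_{\rm r}|Du|^2 .$$
It follows that
$$\sum_{k,l}\|D_lY_k\|^2=\lambda^2+B^2+B\Sigma-K.$$
It remains to subtract $\lambda\|Du\|^2=\lambda^2$.
\end{proof}

\begin{prop}\label{Id}
Every normalized ground state satisfies
\begin{equation}\label{identity}
B^2\big(1+\dot Q(u)\big)-2B\lambda=K+\frac12\,q(D_+u)+\frac12\,q(D_-u+B\overline zu).
\end{equation}
\end{prop}
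\begin{proof}
By the parallelogram law and Lemma~\ref{Reilly},
$$q(D_+u)+q(D_-u)=2B^2+2B\Sigma-2K .$$
Next we take $\eta=D_-u$ in (\ref{cross}). By (\ref{comm}), $D_+D_-u=-(\lambda+B)u$. By (\ref{jS}), $\|D_-u\|^2=\lambda+\Sigma$. Thus
$$q(\overline zu,D_-u)=-(2\lambda+B+\Sigma).$$
Together with (\ref{diag}), this gives
\begin{align*}
q(D_+u)+q(D_-u+B\overline zu)
&=2B^2+2B\Sigma-2K-2B(2\lambda+B+\Sigma)+2B^2\big(1+\dot Q(u)\big)\\
&=2B^2\big(1+\dot Q(u)\big)-4B\lambda-2K .\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{Th1}, part 1}
Suppose first that $\Omega$ is smooth. The functions $D_+u$ and $D_-u+B\overline zu$ need not satisfy the boundary condition, but they belong to the form domain $H^1(\Omega)$. So the three terms on the right of (\ref{identity}) are non-negative, and (\ref{FH}) gives (\ref{main}). Since $\lambda$ is Lipschitz and
$$\frac{d}{dB}\,\frac{B-\lambda}{B^2}=-\frac1{B^2}\Big(\lambda'+1-\frac{2\lambda}B\Big)\quad\text{almost everywhere},$$
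the function $(B-\lambda)/B^2$ is non-increasing.

For a general bounded convex $\Omega$, choose smooth convex domains $\Omega_n\supset\Omega$ that converge to $\Omega$ in the Hausdorff distance. We claim that $\lambda(B,\Omega_n)\to\lambda(B,\Omega)$ for each $B$.

Extending a ground state of $\Omega$ to a function in $H^1(\R^2)$ gives
$$\limsup_n\lambda(B,\Omega_n)\leq\lambda(B,\Omega).$$
Conversely, the $\Omega_n$ satisfy a uniform cone condition. Their normalized ground states $u_n$ are therefore bounded in $L^4(\Omega_n)$, and so $\|u_n\|_{L^2(\Omega)}\to1$. Restricting $u_n$ to $\Omega$ gives
$$\lambda(B,\Omega)\leq\liminf_n\lambda(B,\Omega_n),$$
which proves the claim.

The monotonicity of $(B-\lambda)/B^2$ passes to the limit. Taking one-sided derivatives, we obtain (\ref{main}) for $\Omega$.\hfill$\Box$

\section{Analysis of low eigenvalues}\label{Low}

\subsection{A weighted gradient estimate}
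For a normalized eigenfunction, $\|Du\|^2=\lambda\|u\|^2$. We show that, up to a universal factor, the corresponding inequality remains true with any concave weight. The weight may vanish on the boundary.

\begin{prop}\label{Bern}
Let $\Omega$ be bounded and convex, and let $\delta\in C(\overline\Omega)$ be concave and non-negative. If $u$ is an eigenfunction of the magnetic Neumann Laplacian with eigenvalue $\lambda>0$, then
\begin{equation}\label{bern}
\|\delta\,Du\|\leq200\sqrt\lambda\,\|\delta u\|.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $\delta\not\equiv0$. Put $k=\sqrt\lambda$ and $f=|u|$.

\emph{Step 1. A slowly varying majorant.} Define
$$\ell(x)=\sup_{y\in\Omega}\delta(y)e^{-k|x-y|}.$$
Then $\ell\geq\delta$, $\ell>0$, and $\log\ell$ is $k$-Lipschitz. Testing the eigenvalue equation with $\ell^2u$ gives
$$\|\ell Du\|^2\leq k^2\|\ell u\|^2+2k\|\ell u\|\,\|\ell Du\|.$$
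Hence
\begin{equation}\label{cacc}
\|\ell Du\|\leq(1+\sqrt2)\,k\,\|\ell u\|.
\end{equation}

\emph{Step 2. A partition into convex cells.} Let $r=1/(10k)$. Choose a maximal family of points $y_i\in\Omega$ whose mutual distances are at least $r$. Let $U_i$ be the set of points of $\Omega$ that are strictly closer to $y_i$ than to the other points of the family. The sets $U_i$ are open, convex and disjoint, and they cover $\Omega$ up to a null set. Moreover,
$$\Omega\cap D(y_i,r/2)\subset U_i\subset D(y_i,r).$$
Let $M_i=\max_{\overline{U_i}}\delta$. Since $\delta$ is concave and non-negative on the segment $[y_i,y]$, we have
$$\delta(y)\leq M_i\max\big(1,\,2|y-y_i|/r\big),\qquad\forall y\in\Omega .$$
Consequently
\begin{equation}\label{lM}
\ell(y_i)\leq\frac{20}{e}M_i\leq7.4\,M_i,\qquad e^{-1/10}\leq\frac{\ell}{\ell(y_i)}\leq e^{1/10}\quad\text{on }U_i .
\end{equation}

\emph{Step 3. Comparison of the two weights.} Let $U_i'$ be the image of $U_i$ under the homothety of ratio $1/2$ centered at a point of $\overline{U_i}$ where $\delta=M_i$. Then $U_i'\subset U_i$ and $|U_i'|=|U_i|/4$. By concavity, $\delta\geq M_i/2$ on $U'_i$.

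Let $f_i$ be the mean of $f$ on $U_i$. Since $U_i$ is convex and has diameter at most $2r$, the Payne-Weinberger inequality \cite{PaWe} gives
$$\|f-f_i\|_{L^2(U_i)}\leq\frac{2r}\pi\|\nabla f\|_{L^2(U_i)}.$$
Using $\|f_i\|_{L^2(U_i)}=2\|f_i\|_{L^2(U_i')}$, we get
\begin{align*}
\|f\|_{L^2(U_i)}&\leq2\|f\|_{L^2(U_i')}+3\|f-f_i\|_{L^2(U_i)}\\
&\leq\frac4{M_i}\|\delta f\|_{L^2(U_i)}+2r\|\nabla f\|_{L^2(U_i)}.
\end{align*}
With (\ref{lM}), this yields
$$\|\ell f\|_{L^2(U_i)}\leq33\,\|\delta f\|_{L^2(U_i)}+2re^{1/5}\|\ell\nabla f\|_{L^2(U_i)}.$$
We take the $\ell^2$-norm in $i$, and use $|\nabla f|\leq|Du|$ and (\ref{cacc}). Since $\frac15e^{1/5}(1+\sqrt2)<0.6$, we obtain
$$\|\ell u\|\leq33\,\|\delta u\|+0.6\,\|\ell u\|,$$
that is, $\|\ell u\|\leq82.5\,\|\delta u\|$. Inserting this in (\ref{cacc}) and recalling that $\delta\leq\ell$, we get (\ref{bern}).
\end{proof}

\subsection{Proof of Theorem~\ref{Th1}, part 2}
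Let $\omega$ be the torsion function:
$$-\Delta\omega=1\quad\text{in }\Omega,\qquad\omega=0\quad\text{on }\partial\Omega.$$
As $\Omega$ is bounded and convex, $\omega$ is Lipschitz on $\overline\Omega$ and positive in $\Omega$. By the theorem of Makar-Limanov \cite{ML} (see also \cite{Ke}), $\sqrt\omega$ is concave.

The vector field $\mathbf A=(\partial_2\omega,-\partial_1\omega)$ has curl equal to $1$. Hence $\F-\mathbf A=\nabla\chi$ for a real Lipschitz function $\chi$. Let $u$ be a normalized ground state. The imaginary part of $q(u,\chi u)=0$ gives $\int_\Omega\nabla\chi\cdot j\,dx=0$. Therefore, by (\ref{jS}),
\begin{equation}\label{tors}
\dot Q(u)=-2\int_\Omega\mathbf A\cdot j\,dx=-2\int_\Omega\omega\curl j\,dx=2\int_\Omega\omega\big(B|u|^2-S\big)dx .
\end{equation}
To justify the integration by parts, replace $\omega$ by the compactly supported function $(\omega-t)_+$ and let $t\to0^+$. This is legitimate because $u$ is smooth in $\Omega$, and $j$ and $S$ are integrable.

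We now use $S\leq|Du|^2$ and apply Proposition~\ref{Bern} with $\delta=\sqrt\omega$. With $C_0=4\cdot10^4$, we obtain
$$\dot Q(u)\geq2\big(B-C_0\lambda(B)\big)\int_\Omega\omega|u|^2dx .$$
The right side is positive when $\lambda(B)<B/C_0$, and we conclude by (\ref{FH}).\hfill$\Box$

\section{The critical field of the standard model}\label{Crit}

We shall use the following elementary fact. If a continuous function on an interval crosses zero strictly upwards at each of its zeros, then it has at most one zero. It is then positive to the right of any point where it is non-negative.

\subsection{Proof of Corollary~\ref{Cor1}}
We write
$$\frac{\lambda(B)-\kappa^2}{B^2}=\frac{B-\kappa^2}{B^2}-\frac{B-\lambda(B)}{B^2}.$$
The first term on the right is strictly increasing on $]0,2\kappa^2]$. By Theorem~\ref{Th1}, so is the left side. Taking $B=\kappa H$ proves the first case.

On $]C_0\kappa^2,+\infty[$, every zero of $\lambda(B)-\kappa^2$ satisfies $\lambda(B)<B/C_0$. So $\lambda'_\pm(B)>0$ there, and the second case follows from the fact above.\hfill$\Box$

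\subsection{Proof of Theorem~\ref{Th2}}
It is enough to show that $\lambda'_+>0$ on $]0,+\infty[$. The last assertion then follows from $\lambda(0)=0$ and $\lambda(B)\to+\infty$. The property is invariant under rigid motions. It is also invariant under dilations, since $\lambda(B,r\Omega)=r^{-2}\lambda(r^2B,\Omega)$.

\medskip
\emph{Domains with a sharp corner.} Place the corner at the origin, so that in polar coordinates $\Omega\subset\{|\theta|<\alpha/2\}$, where $\alpha$ is the opening. For $s>0$, the function $u=\exp(iBr^2\theta/2-sr^2/2)$ satisfies
$$|Du|^2=(s^2+B^2\theta^2)\,r^2e^{-sr^2}.$$
Each ray from the origin meets $\Omega$ in an interval $]0,\varrho[$, and an integration by parts gives
$$\int_0^\varrho r^3e^{-sr^2}dr\leq\frac1s\int_0^\varrho re^{-sr^2}dr .$$
Thus $\lambda(B)\leq s+B^2\alpha^2/(4s)$. The choice $s=\alpha B/2$ gives $\lambda(B)\leq\alpha B$ for all $B>0$. If $\alpha<1/C_0$, part~2 of Theorem~\ref{Th1} applies at every field.

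\medskip
\emph{Domains close to a disc.} Let $\mathbb D$ be the unit disc. We use two known facts:
\begin{equation}\label{disc}
\lambda_+'(B,\mathbb D)>0\quad\forall B>0,\qquad\lim_{B\to+\infty}\frac{\lambda(B,\mathbb D)}B=\Theta_0 .
\end{equation}
The first is proved in \cite[Section 3]{LeSu}. It is shown there that each angular momentum branch has a positive derivative on the interval where it is the lowest, including the left endpoint if that is a crossing. The second is the classical strong field asymptotics \cite{FoHeB}.

Suppose that the assertion is false. Then there are convex domains $\Omega_n$ of area $\pi$ that converge to $\mathbb D$ in the Hausdorff distance, and fields $B_n>0$, such that
\begin{equation}\label{bad}
\lambda'_+(B_n,\Omega_n)\leq0 .
\end{equation}
Write $\Omega_n=\{r<\varrho_n(\theta)\}$, so that $\varrho_n\to1$ uniformly. By convexity, the distance $\varrho_n^2(\varrho_n^2+\varrho_n'^2)^{-1/2}$ from the origin to a tangent line is at least $\min\varrho_n$. Hence $\|\varrho_n'\|_\infty\to0$.

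Define the bi-Lipschitz map $\Psi_n:\Omega_n\to\mathbb D$ in polar coordinates by
$$\Psi_n(r,\theta)=\Big(\frac r{\varrho_n(\theta)},\ \int_0^\theta\varrho_n(t)^2dt\Big).$$
It preserves the one-form $\F\cdot dx=\frac12r^2d\theta$, and hence also the area. For $w\in H^1(\mathbb D)$, we therefore have $\|w\circ\Psi_n\|=\|w\|$ and
\begin{equation}\label{pull}
\int_{\Omega_n}|D(w\circ\Psi_n)|^2dx=\int_{\mathbb D}\overline{Dw}\cdot G_nDw\,dx .
\end{equation}
The real symmetric matrices $G_n=(d\Psi_n\,d\Psi_n^T)\circ\Psi_n^{-1}$ do not depend on $B$, and they tend to the identity in $L^\infty$. In particular,
\begin{equation}\label{unif}
\frac{\lambda(B,\Omega_n)}{\lambda(B,\mathbb D)}\longrightarrow1\quad\text{uniformly in }B>0 .
\end{equation}

By (\ref{bad}) and Theorem~\ref{Th1},
$$\frac1{C_0}\leq\frac{\lambda(B_n,\Omega_n)}{B_n}\leq\frac12 .$$
Since $\Theta_0>1/2$, the upper bound, together with (\ref{disc}) and (\ref{unif}), shows that $(B_n)$ is bounded. A constant test function gives $\lambda(B,\Omega_n)\leq CB^2$, so the lower bound keeps $(B_n)$ away from $0$. We may thus assume that $B_n\to B>0$.

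By (\ref{FH}) and (\ref{bad}), there are normalized ground states $w_n\circ\Psi_n$ with $\dot Q(w_n\circ\Psi_n)\leq0$. Differentiating (\ref{pull}) with respect to the field, we can write this as
\begin{equation}\label{slope}
2\re\int_{\mathbb D}\overline{(\nabla-iB_n\F)w_n}\cdot G_n(-i\F w_n)\,dx\leq0 .
\end{equation}
Along a subsequence, $w_n$ converges to some $w$, weakly in $H^1(\mathbb D)$ and strongly in $L^2(\mathbb D)$. By (\ref{unif}) and lower semicontinuity, $w$ is a normalized ground state of the disc at the field $B$. In (\ref{slope}), the first factor converges weakly and the second strongly. Hence $\dot Q(w)\leq0$, which contradicts (\ref{FH}) and (\ref{disc}).\hfill$\Box$

\subsection{Proof of Theorem~\ref{Th3}}
By scaling, we may take $R=1$. We show that $\lambda(B)\geq0.51B-C$ with a universal constant $C$.

Place the origin at a boundary point, with inward normal $(0,1)$. By Blaschke's rolling theorem, $D((0,1),1)\subset\Omega\subset\{x_2>0\}$. In the square $|x_1|,|x_2|<1/2$, the domain is therefore the epigraph of a convex function $\varphi$ with $0\leq\varphi(x_1)\leq x_1^2$. Convexity then gives $|\varphi'(x_1)|\leq4|x_1|$ for $|x_1|<1/4$.

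The shear $(x_1,x_2)\mapsto(x_1,x_2-\varphi(x_1))$ flattens the boundary. It preserves the area, and hence the magnetic field. On $D(0,1/60)$, the singular values of its differential are at least $14/15$. So every $u\in H^1(\Omega)$ supported in this disc satisfies
\begin{equation}\label{loc}
Q_B(u)\geq(14/15)^2\,\Theta_0B\|u\|^2\geq0.51B\|u\|^2 .
\end{equation}
The bound $Q_B(u)\geq0.51B\|u\|^2$ also holds when $u$ has compact support in $\Omega$, by (\ref{jS}).

Now fix a partition of unity $\sum\chi_i^2=1$ of $\R^2$, with supports of diameter less than $1/60$ and with $\sum|\nabla\chi_i|^2\leq C$. Each $\chi_iu$ is of one of the two types above. The localization formula
$$Q_B(u)=\sum_iQ_B(\chi_iu)-\sum_i\big\||\nabla\chi_i|\,u\big\|^2$$
gives $\lambda(B)\geq0.51B-C$.

Thus $\lambda(B)>B/2$ for $B\geq C_1$, with $C_1$ universal, and (\ref{main}) shows that $\lambda$ is strictly increasing on $[C_1,+\infty[$. If $\kappa^2>C_1$, then $\lambda(B)\leq B<\kappa^2$ for $B\leq C_1$, by Lemma~\ref{Lip}. Since $\lambda(B)\to+\infty$, the value $\kappa^2$ is taken exactly once.\hfill$\Box$

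\section{The generalized model}\label{Plane}

\subsection{Proof of Theorem~\ref{Th4}}
If $V$ is constant, then $E(B)=B+v^*$ and both inequalities are equalities. We exclude this case. We denote by $L$ the self-adjoint Landau Hamiltonian on $\R^2$, with eigenvalues $(2n+1)B$, $n\geq0$.

\medskip
\emph{Step 1. Potentials equal to $v^*$ outside a compact set.} The essential spectrum of $L+V$ starts at $B+v^*$. A Gaussian in the lowest Landau level has energy strictly below this value. Therefore $E(B)$ is a discrete eigenvalue, and
$$c:=v^*-E(B)>-B .$$
By Agmon's estimates \cite{Ag}, a normalized ground state $u$ and its magnetic gradient decay exponentially. So Lemma~\ref{zu} applies.

On the whole plane, an integration by parts turns (\ref{cross}) into
$$q(\overline zu,\eta)=-2\langle D_-u,\eta\rangle .$$
Since $V\leq v^*$, we also have $q(\eta)\leq\langle\eta,(L+c)\eta\rangle$. We choose
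$$\eta=2(L+c)^{-1}D_-u,\qquad X=\langle D_-u,(L+c)^{-1}D_-u\rangle .$$
Then, by (\ref{diag}),
$$0\leq q(\overline zu+\eta)\leq2+2\dot Q(u)-8X+4X,$$
so that $\dot Q(u)\geq2X-1$.

Let $u_n$ be the component of $u$ in the $n$-th Landau level. By (\ref{comm}), $D_-u_n$ belongs to the level $n+1$, and $\|D_-u_n\|^2=(2n+2)B\|u_n\|^2$. Hence
$$X=\sum_{n\geq0}\frac{(2n+2)B}{(2n+3)B+c}\,\|u_n\|^2\geq\frac{2B}{3B+c},$$
because the coefficients increase with $n$ when $c>-B$. We obtain
\begin{equation}\label{c}
\dot Q(u)\geq\frac{B-c}{3B+c}.
\end{equation}
By Lemma~\ref{Lip}, $E$ is differentiable almost everywhere, and $E'(B)=\dot Q(u)$ at such points. This proves (\ref{plane}).

Since $E(B)\geq B+\operatorname{ess\,inf}V$, we have $c\leq v-B$. The right side of (\ref{c}) decreases with $c$, so it is at least $(2B-v)/(2B+v)$. Integrating in $B$ gives (\ref{osc}).

\medskip
\emph{Step 2. General bounded potentials.} Let $V_R$ be equal to $V$ in $D(0,R)$ and to $v^*$ outside, and let $E_R(B)$ be the corresponding ground state energy. The oscillation of $V_R$ is at most $v$, so Step~1 gives (\ref{osc}) for $E_R$. We have $V_R\geq V$, and $C_0^\infty(\R^2)$ is a form core. Hence $E_R(B)\to E(B)$ as $R\to+\infty$, for every $B$, and (\ref{osc}) follows for $E$.\hfill$\Box$

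\subsection{Proof of Corollary~\ref{Cor2}}
When $m=1$, we have $\mu^{(1)}(\kappa,H)=E(\kappa H)$ for the potential $V=\widetilde a\kappa^2$. It equals its maximum $v^*=a\kappa^2$ outside a compact set.

Let $H_0>a\kappa$ be a zero of $\mu^{(1)}(\kappa,\cdot)$. At $B=\kappa H_0$, the right side of (\ref{plane}) equals
$$\frac{H_0-a\kappa}{3H_0+a\kappa}>0 .$$
By continuity, it stays positive in a neighborhood, where the Lipschitz function $E$ is therefore strictly increasing. So $\mu^{(1)}(\kappa,\cdot)$ crosses zero strictly upwards at each of its zeros in $]a\kappa,+\infty[$. The elementary fact stated at the beginning of Section~\ref{Crit} completes the proof.\hfill$\Box$

\end{document}
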